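\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\AKG}[1]{KG^{#1}(n,k)_{\widetilde{s\text{-}stab}}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof for the chromatic number of\\ almost $s$-stable Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2017, P.-A.~Chen proved that the almost $s$-stable Kneser graph has
chromatic number $n-s(k-1)$ for every $s\geq 2$. The proofs known to us
either construct a Tucker labeling case by case or determine the homotopy
type of the neighborhood complex.

We give a proof with no case distinction. The Borsuk--Ulam theorem is applied
once to an explicit list of polynomials, and a short induction then produces
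two disjoint vertices of the same color. The same polynomials give Chen's
lower bound for almost $s$-stable $p$-uniform Kneser hypergraphs for every
prime $p$, and his results on multicolored complete bipartite subgraphs and
the local chromatic number.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and fix an integer $s\geq 2$. A set
$S\subseteq[n]$ is \textit{almost $s$-stable} if $|i-i'|\geq s$ for all
distinct $i,i'\in S$, and \textit{$s$-stable} if moreover $|i-i'|\leq n-s$.
We denote the family of almost $s$-stable $j$-subsets of $[n]$ by $\St_j$.
For $r\geq 2$, the \textit{almost $s$-stable Kneser hypergraph} $\AKG{r}$ has
vertex set $\St_k$, and its edges are the collections of $r$ pairwise
disjoint vertices. For $r=2$ it is the \textit{almost $s$-stable Kneser
graph}. A coloring of the vertices is \textit{proper} if no edge is
monochromatic, and $\chi$ denotes the least number of colors in a proper
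coloring.

Lov\'asz \cite{Lovasz} showed that the disjointness graph of all $k$-subsets
of $[n]$ has chromatic number $n-2k+2$ for $n\geq 2k$, as Kneser had
conjectured. B\'ar\'any \cite{Barany} shortened the proof, and Schrijver
\cite{Schrijver} showed that the $2$-stable sets already need this many
colors. Meunier \cite{Meunier} conjectured that the $s$-stable $k$-sets need
$n-s(k-1)$ colors for $n\geq sk$. P.-A.~Chen \cite{Chen15} proved this for
even $s$; see \cite{CPZ} for the history and for recent progress on $s=3$.
For almost $s$-stable sets, Chen \cite{Chen17} established the formula
whatever the parity of $s$.

\begin{theorem}[Chen]\label{main}
If $k\geq 2$, $s\geq 2$ and $n\geq sk$, then
\[
\chi\left(\AKG{2}\right)=n-s(k-1).
\]
\end{theorem}

Chen obtains Theorem \ref{main} from a bound for $p$-uniform hypergraphs,
which he proves with the $\Z_p$-Tucker lemma of Ziegler and Meunier
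\cite{Ziegler,Meunier}. His labeling of signed sets has three cases, and the
hypotheses of the lemma are checked along chains in each case. Jafari
\cite{Jafari} extended this labeling to general set systems. A second route
is to show that the neighborhood complex is homotopy equivalent to a sphere
and then use Lov\'asz's bound. Oszt\'enyi did this with discrete Morse theory
and the nerve theorem (see the account in \cite{DO}), and Daneshpajouh and
Oszt\'enyi \cite{DO} did it by induction on $n$ with a sequence of poset
retractions.

Our proof needs neither a labeling nor a homotopy computation. It rests on an
$s$-dimensional space of functions on the integers which contains, for every
$b$, a function that is positive from $b$ on, zero at the $s-1$ preceding
points, and negative before them. Used as weights in sums over almost
$s$-stable sets, these functions let us build a vertex one element at a time,
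at a cost of $s$ equations for each element after the first.

Two ingredients come from earlier work. The modulus $s-1$, and the step of
enlarging an almost $s$-stable set by the last nonzero position, both occur
in Chen's labeling \cite{Chen17}. Spending one real test function on each
color is a standard device; see, for example, Frick's proof of Kneser's
conjecture \cite{Frick}. What we believe to be new is the use of the weighted
sums (\ref{EF}) below, which replace the labeling and its verification by
Lemma \ref{grow}.

The upper bound in Theorem \ref{main} is the usual one.

\begin{lemma}\label{upper}
If $n\geq sk$, then $\chi\left(\AKG{2}\right)\leq n-s(k-1)$.
\end{lemma}

\begin{proof}
Color $S\in\St_k$ by $\min S$, which is at most $n-s(k-1)$. Disjoint sets
have different minima.
\end{proof}

\section{Main results}

The first subsection contains the whole proof of the lower bound in Theorem
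\ref{main}. The other two reuse its polynomials to recover the hypergraph
bound and the multicolored subgraph theorem of \cite{Chen17}.

\subsection{$\chi\left(\AKG{r}\right)$ for $r=2$}

For integers $b$ and $i$, put
\[
w_b(i)=1+\left\lfloor\frac{i-b}{s-1}\right\rfloor .
\]
Then
\begin{equation}\label{signs}
w_b(i)>0\iff i\geq b,\qquad\qquad w_b(i)<0\iff i\leq b-s .
\end{equation}
For $y\in\R^n_{\geq0}$ let $\supp y=\{i:y_i>0\}$ and $y_S=\prod_{i\in S}y_i$.
Thus $y_S$ is positive if $S\subseteq\supp y$ and is zero otherwise. For
$1\leq j<k$, define
\begin{equation}\label{EF}
E_j(y)=\sum_{S\in\St_j}y_S,\qquad
F_{j,b}(y)=\sum_{S\in\St_j}w_b(\max S)\,y_S .
\end{equation}
Since $w_{b+s-1}=w_b-1$, we have
\begin{equation}\label{shift}
F_{j,b+s-1}=F_{j,b}-E_j .
\end{equation}
Given a coloring $c:\St_k\to[m]$ and a color $a\in[m]$, we also define
\[
G_a(y)=\sum_{S\in\St_k,\ c(S)=a}y_S ,
\]
which is positive exactly when $\supp y$ contains a vertex of color $a$.

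\begin{lemma}\label{grow}
Let $y\in\R^n_{\geq0}$ and $b\in[n]$.
\begin{enumerate}
\item[(i)] If $\supp y\subseteq[b-1]$, then $F_{j,b}(y)\leq0$ for all $j<k$.
\item[(ii)] If $y_b>0$ and $F_{j,b}(y)\leq0$ for all $j<k$, then $\supp y$
contains a member of $\St_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from (\ref{signs}). For (ii), we show by induction on
$j\leq k$ that $\supp y$ contains a member of $\St_j$ with maximum $b$. For
$j=1$ take $\{b\}$. If $j<k$, such a set contributes a positive term to
$F_{j,b}(y)\leq0$, so some $S\in\St_j$ contributes a negative term. Then
$S\subseteq\supp y$, and $\max S\leq b-s$ by (\ref{signs}). Hence
$S\cup\{b\}$ is the required member of $\St_{j+1}$.
\end{proof}

The \textit{Borsuk--Ulam theorem} (see \cite{Matousek}) states that for every
continuous map $f:\mathbb{S}^{n-1}\to\R^d$ with $d<n$, there is a point $x$
with $f(x)=f(-x)$.

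\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{upper}, it suffices to rule out a proper coloring with
$m<n-s(k-1)$ colors. Given one, let $\Phi$ be the map whose $s(k-1)+m<n$
coordinates are
\[
E_j,\ F_{j,1},\ldots,F_{j,s-1}\quad(1\leq j<k),
\qquad G_1,\ldots,G_m .
\]
Apply the Borsuk--Ulam theorem to $x\mapsto\Phi(x^+)$, where
$x^+_i=\max\{x_i,0\}$. We get nonnegative vectors $y=x^+$ and $z=(-x)^+$ with
disjoint supports, not both zero, such that $\Phi(y)=\Phi(z)$.

Let $b$ be the largest element of $\supp y\cup\supp z$; by symmetry, assume
$y_b>0$. By (\ref{shift}) and Lemma \ref{grow}(i), we have
$F_{j,b}(y)=F_{j,b}(z)\leq0$ for all $j<k$. By Lemma \ref{grow}(ii),
$\supp y$ contains a vertex, say of color $a$. Then $G_a(z)=G_a(y)>0$, so
$\supp z$ also contains a vertex of color $a$. These two vertices are
disjoint, a contradiction.
\end{proof}

\subsection{Topological lower bound of $\chi\left(\AKG{p}\right)$ for prime $p$}

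To pass from two vectors to $p$ vectors, we replace the Borsuk--Ulam theorem
by \textit{Dold's theorem} \cite{Dold} (see also \cite[Section
6.2]{Matousek}): if a nontrivial finite group acts simplicially on finite
complexes $K$ and $L$, freely on their underlying spaces, and if $K$ is
$d$-connected and $\dim L\leq d$, then there is no continuous equivariant map
$K\to L$.

The next lemma is a continuous counterpart of the $\Z_p$-Tucker lemma. Its
proof uses the same target complex as Meunier's proof of that lemma
\cite{Meunier}.

\begin{lemma}\label{ties}
Let $p$ be a prime, and let $g_1,\ldots,g_\alpha,h_1,\ldots,h_\beta$ be
continuous real functions on $\R^n_{\geq0}$, where $\alpha(p-1)+\beta<n$.
There are $y^{(1)},\ldots,y^{(p)}\in\R^n_{\geq0}$ with pairwise disjoint
supports, not all zero, such that each $g_i$ is constant on these $p$
vectors, and for each $h_i$ the maximum of $h_i(y^{(\nu)})$ is attained by at
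least two indices $\nu$.
\end{lemma}

\begin{proof}
Let $K$ be the space of $p$-tuples $Y=(y^{(1)},\ldots,y^{(p)})$ of nonnegative
vectors with pairwise disjoint supports and total coordinate sum $1$. It is
the $n$-fold join of a $p$-point set, so it is $(n-2)$-connected, and $\Z_p$
acts freely on it by cyclic shifts. Form the $(\alpha+\beta)\times p$ matrix
$M(Y)$ whose $\nu$th column has the entries
\[
g_i(y^{(\nu)})-\min_\mu g_i(y^{(\mu)})\qquad(1\leq i\leq\alpha),
\]
followed by the entries
\[
\max\Bigl\{0,\ h_i(y^{(\nu)})-\max_{\mu\neq\nu}h_i(y^{(\mu)})\Bigr\}
\qquad(1\leq i\leq\beta).
\]
The lemma asserts that $M(Y)=0$ for some $Y$. Suppose not. Dividing $M(Y)$ by
the sum of its entries gives an equivariant map from $K$ to the complex $L$
of nonnegative matrices with sum $1$ that have a zero in each of the first
$\alpha$ rows and at most one nonzero entry in each of the other rows. We
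have $\dim L=\alpha(p-1)+\beta-1\leq n-2$. Since $p$ is prime, a matrix in
$L$ fixed by a nontrivial cyclic shift of the columns would have constant
rows and would therefore be zero. So the action on $L$ is free, contrary to
Dold's theorem.
\end{proof}

\begin{theorem}[Chen]\label{prime}
For every prime $p$ and all positive integers $n,k,s$ with $s\geq2$,
\[
\chi\left(\AKG{p}\right)\geq
\left\lceil\frac{n-(p+s-2)(k-1)}{p-1}\right\rceil .
\]
\end{theorem}

\begin{proof}
Suppose that there is a proper coloring with $m$ colors, where
$m(p-1)+(p+s-2)(k-1)<n$. This inequality reads
\[
(m+k-1)(p-1)+(s-1)(k-1)<n .
\]
So Lemma \ref{ties} applies with the $G_a$ and $E_j$ as the functions $g_i$,
and with $F_{j,1},\ldots,F_{j,s-1}$ $(1\leq j<k)$ as the functions $h_i$. Let
$y^{(1)},\ldots,y^{(p)}$ be the resulting vectors. Let $b$ be the largest
element in the union of their supports, say $b\in\supp y^{(1)}$.

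By (\ref{shift}), for each $j<k$ the maximum of $F_{j,b}(y^{(\nu)})$ is
attained at least twice, and hence at some $\nu\neq1$. Lemma \ref{grow}(i)
now gives $F_{j,b}(y^{(1)})\leq0$. By Lemma \ref{grow}(ii), $\supp y^{(1)}$
contains a vertex, say of color $a$. Then $G_a$ is positive on all $p$
vectors, so there are $p$ pairwise disjoint vertices of color $a$, a
contradiction.
\end{proof}

\subsection{Multicolored subgraphs of $\AKG{2}$}

Chen \cite{Chen17} also proved the following strengthening of Theorem
\ref{main}, in the spirit of Simonyi and Tardos \cite{ST}, by means of Fan's
lemma. We obtain it by changing the last coordinates of $\Phi$ and using the
classical relation between vanishing moments and sign changes.

\begin{theorem}[Chen]\label{colorful}
Let $k\geq2$, $s\geq2$, $n\geq sk$ and $t=n-s(k-1)$. For every proper coloring
$c:\St_k\to[m]$ of $\AKG{2}$, with $m$ arbitrary, there are vertices
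$S_1,\ldots,S_t$ with $c(S_1)<\cdots<c(S_t)$ such that $S_i\cap S_{i'}=
\emptyset$ whenever $i$ is odd and $i'$ is even. In other words, there is a
completely multicolored $K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$ whose colors
alternate between the two sides.
\end{theorem}

\begin{proof}
In the definition of $\Phi$, replace $G_1,\ldots,G_m$ by the $t-1$ functions
$\sum_a a^\ell G_a$, $0\leq\ell\leq t-2$. Now $\Phi$ has $n-1$ coordinates.
As in the proof of Theorem \ref{main}, we get $y$ and $z$ with disjoint
supports such that $\Phi(y)=\Phi(z)$ and $\supp y$ contains a vertex. Put
$d_a=G_a(y)-G_a(z)$. Since $c$ is proper, $G_a(y)$ and $G_a(z)$ are never
both positive, so the $d_a$ are not all zero. Also $\sum_a d_aP(a)=0$ for
every polynomial $P$ of degree at most $t-2$.

If the nonzero terms of $d_1,\ldots,d_m$ changed sign at most $t-2$ times, a
polynomial $P$ with one simple root at each sign change would give all
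nonzero products $d_aP(a)$ the same sign, and the sum could not vanish. Hence
there are $a_1<\cdots<a_t$ for which the $d_{a_i}$ alternate in sign. Choose
a vertex $S_i$ of color $a_i$ inside $\supp y$ if $d_{a_i}>0$, and inside
$\supp z$ if $d_{a_i}<0$.
\end{proof}

The \textit{local chromatic number} $\chi_l$ of a graph is the least $q$ for
which some proper coloring uses at most $q$ colors on every closed
neighborhood. In Theorem \ref{colorful} we have $t\geq2$, and the closed
neighborhood of $S_2$ contains $S_2$ and all $S_i$ with $i$ odd. This gives
Chen's bound on $\chi_l$.

\begin{corollary}[Chen]
If $k\geq2$, $s\geq2$ and $n\geq sk$, then
\[
\chi_l\left(\AKG{2}\right)\geq\left\lceil\frac{n-s(k-1)}{2}\right\rceil+1 .
\]
\end{corollary}

\end{document}
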